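\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\w}{\mathrm{w}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{center}
{\LARGE A Short Proof of Absolutely Continuous Spectrum\\[4pt]
for the Anderson Model on Some Tree-like Graphs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Halasan's theorem that weak disorder preserves purely absolutely continuous spectrum on subdivided binary trees. It needs only a second moment of the potential and no asymmetry of the tree.
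\end{abstract}

\section{Introduction}

The Anderson model is a discrete Schr\"odinger operator whose potential is drawn independently at each site. It models an electron in a disordered solid, and absolutely continuous spectrum signals that the electron can travel.

On $\mathbb{Z}^d$, $d\ge 3$, a proof that such spectrum survives weak disorder has only recently been announced~\cite{O}. On the Bethe lattice this is a theorem of Klein~\cite{K}. Other approaches were found by Aizenman, Sims and Warzel~\cite{ASW} and by Froese, Hasler and Spitzer~\cite{FHS1,FHS2}, who used the hyperbolic geometry of the upper half plane. Halasan~\cite{H} carried the geometric method over to binary trees with subdivided edges. That proof rests on a pointwise contraction estimate, verified at infinity through a long sequence of cases and blow-ups. Keller, Lenz and Warzel~\cite{KLW} treated many trees of finite cone type, but they assume bounded potentials and at least two children at each vertex, which rules out subdivided edges. Arras and Bordenave~\cite{AB} simplified the contraction argument for regular and Galton--Watson trees.

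The closest work in method is that of Drogin and Smart~\cite[Section 4]{DS} and its shortened form by Jak\v{s}i\'c and Last~\cite{JL2}, which is the simplest treatment of the Bethe lattice that we know. They bound the variance of a hyperbolic weight, deduce that the Green function concentrates in probability, and locate it with the fixed point equation. This uses a fourth moment of the potential. In~\cite{JL2} purity is then obtained from a zero--one law and the structure theorem of~\cite{JL1}, which requires an absolutely continuous single-site distribution.

In this work we take the weight from~\cite{FHS2}, and the plan of passing from convexity to concentration to the fixed point from~\cite{DS,JL2}. Our simplification is to carry out this plan in $L^1$, for the variable $(z-\zeta)/\im z$, where $\zeta$ is the free fixed point. Concentration then follows from expanding one square, and the first moment of the weight is bounded directly. A first moment suffices for purity because every vertex has two independent branches. The proof uses no contraction estimate, case analysis, variance bound or structure theorem.

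\subsection*{Statement of the Main Result}

\begin{defn}
Fix integers $m,n\ge0$. Take the infinite rooted tree in which every vertex has two children, and call its vertices, including the root $o$, \emph{principal}. At each principal vertex, subdivide the edge to the first child by $m$ new vertices and the edge to the second child by $n$ new vertices. The resulting tree is $\T$. The degree $d_x$ equals $3$ at principal vertices $x\neq o$ and $2$ at all other vertices.
\end{defn}

On $\ell^2(\T)$ we consider the self-adjoint operator $H=\Delta+kq$, where $k\in\R$ and:
\begin{enumerate}
\item $(\Delta\varphi)(x)=\sum_{y\sim x}(\varphi(x)-\varphi(y))$, the sum running over the neighbors of $x$;
\item $q$ is multiplication by independent, identically distributed real random variables $q(x)$ with $\EE\, q(x)^2<\infty$.
\end{enumerate}
Let $\HH$ be the open upper half plane. For $\lambda\in\HH$ put $G_x(\lambda)=\langle\delta_x,(H-\lambda)^{-1}\delta_x\rangle$. This is the Borel transform of the spectral measure $\mu_x$ of $\delta_x$. Define
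\[
\Sigma=\Big\{\alpha\in\R:\ \lim_{\beta\searrow0}\langle\delta_o,(\Delta-\alpha-\ii\beta)^{-1}\delta_o\rangle\ \text{exists and lies in }\HH\Big\}.
\]

\begin{thm}\label{main}
The set $\Sigma$ is the interior of $\sigma_{\rm ac}(\Delta)$ with finitely many points removed. For every compact $E\subset\Sigma$ there is $k(E)>0$ such that, whenever $|k|<k(E)$, almost surely $E\subset\sigma(H)$ and the spectrum of $H$ in $E$ is purely absolutely continuous.
\end{thm}

\noindent{\it Remarks.}

\noindent 1) The main theorem of~\cite{H} assumes $m\ne n$ and $\EE|q(x)|^{2(1+p)}<\infty$ for some $p>0$. It applies to closed intervals in a set $F$ which, by the second remark following it, is $\Sigma$ with a further finite set removed. It is therefore contained in Theorem~\ref{main}.

\noindent 2) The case $m=n=0$ is Klein's theorem for the rooted binary tree, for potentials with a second moment.

\medskip
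Theorem~\ref{main} comes from the following bound on the Green function.

\begin{thm}\label{green}
For each $\lambda_0\in\Sigma$ there is $\epsilon>0$ such that, for every $x\in\T$,
\[
\sup\Big\{\EE\Big(|G_x(\lambda)|^2+\frac1{\im G_x(\lambda)}\Big):\ \lambda\in\HH,\ |\lambda-\lambda_0|<2\epsilon,\ |k|<\epsilon\Big\}<\infty .
\]
\end{thm}

\begin{proof}[Proof of Theorem~\ref{main}]
The description of $\Sigma$ follows from Proposition~\ref{free}. Let $\lambda_0$ and $\epsilon$ be as in Theorem~\ref{green}, let $I=(\lambda_0-\epsilon,\lambda_0+\epsilon)$, and let $|k|<\epsilon$. By the theorems of Fatou and Fubini, almost surely
\[
\liminf_{\beta\searrow0}\int_I\Big(|G_x(\alpha+\ii\beta)|^2+\frac1{\im G_x(\alpha+\ii\beta)}\Big)\,d\alpha<\infty\qquad\text{for all }x\in\T .
\]
By Proposition~\ref{criterion}, every $\mu_x$ is then absolutely continuous on $I$, with an almost everywhere positive density. Since the $\delta_x$ form a basis, the conclusion holds on $I$. Cover $E$ by finitely many such intervals and let $k(E)$ be the smallest of the corresponding $\epsilon$.
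\end{proof}

\section{Outline of the Proof}\label{outline}

Let $G^x$ be the Green function at $x$ of the restriction of $H$ to $x$ and its descendants. The Schur complement formula gives
\begin{equation}\label{schur}
G^x=\tau_x(Z^x),\qquad Z^x=\sum_{y\text{ child of }x}G^y,\qquad \tau_x(z)=\frac1{d_x+kq(x)-\lambda-z}.
\end{equation}
As in~\cite{FHS2}, we work with the sums $Z^x\in\HH$. For principal $x$ they all have the law of $Z:=Z^o$. Let $x_1,x_2$ be the first principal vertices on the two branches leaving $o$, and put $Z_j=Z^{x_j}$. Then
\begin{equation}\label{rec}
Z=\phi_1(Z_1)+\phi_2(Z_2),
\end{equation}
where $\phi_j$ is the composition of the maps $\tau_y$ along the path from $x_j$ to $o$, starting with $\tau_{x_j}$ and omitting $\tau_o$. The four random objects $\phi_1,\phi_2,Z_1,Z_2$ are independent.

The map $\tau_y$ is given by the matrix
$\left(\begin{smallmatrix}0&1\\-1&d_y+kq(y)-\lambda\end{smallmatrix}\right)$,
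of determinant one. Applying the product of these matrices to the column $(z,1)$ gives a column $(P_j(z),R_j(z))$ of polynomials of degree at most one, with $\phi_j=P_j/R_j$. Here $R_j(z)$ is the product of the denominators met in the successive steps. Since $\im\tau_y(z)=(\im z+\im\lambda)\,|\tau_y(z)|^2$, it follows that
\begin{equation}\label{imag}
\im\phi_j(z)\ge\frac{\im z}{|R_j(z)|^2}\qquad(z\in\HH),
\end{equation}
with equality for real $\lambda$.

Fix a real energy $\lambda_0$. A superscript $0$ will denote the value at $k=0$, $\lambda=\lambda_0$. We assume that there is a solution $\zeta\in\HH$ of
\begin{equation}\label{fix}
\zeta=\phi_1^0(\zeta)+\phi_2^0(\zeta).
\end{equation}
This is so when $\lambda_0\in\Sigma$. Indeed, for $k=0$ we have $Z_1=Z_2=Z=2-\lambda-1/G_o$, and we may let $\lambda=\lambda_0+\ii\beta\to\lambda_0$ in~\eqref{rec}. With $r_j=R_j^0(\zeta)$, the imaginary part of~\eqref{fix} reads
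\begin{equation}\label{one}
|r_1|^{-2}+|r_2|^{-2}=1 .
\end{equation}

On $\HH$ define
\[
\xi(z)=\frac{z-\zeta}{\im z},\qquad \w(z)=\frac{|z-\zeta|^2}{\im z},\qquad h(z)=\frac{1+|z|^2}{\im z}.
\]
Since $|z-\bar\zeta|\ge\im\zeta$, we have $1+|z|^2\le C|z-\bar\zeta|^2=C(|z-\zeta|^2+4\im\zeta\,\im z)$. Hence
\begin{equation}\label{hw}
h\le C(1+\w).
\end{equation}
Constants may depend on $m,n,\lambda_0,\zeta$ and the law of $q$, but not on $\lambda$ or $k$.

Our aim is to bound $W=\EE\,\w(Z)$. This number is finite for each $\lambda\in\HH$: we have $|Z^x|\le2/\im\lambda$ for all $x$, and for a child $y$ of $o$,
\[
\frac1{\im Z}\le\frac1{\im G^y}\le\frac{|d_y+kq(y)-\lambda-Z^y|^2}{\im\lambda},
\]
which is integrable. Set
\[
X=\xi(Z),\qquad t_j=\frac{\im Z_j}{|R_j(Z_j)|^2},\qquad X_j=\frac{\phi_j(Z_j)-\phi_j^0(\zeta)}{t_j}.
\]
Thus $X_j$ is the counterpart of $\xi(Z_j)$ after transport along the $j$th subdivided edge. We prove two opposing estimates on the effect of this transport. In them, $o(1+W)$ denotes a quantity whose ratio to $1+W$ tends to zero as $(\lambda,k)\to(\lambda_0,0)$ with $\lambda\in\HH$.

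\begin{lem}\label{upper}
$\EE|X_1-\xi(Z_1)|=o(1+W)$.
\end{lem}

\begin{lem}\label{lower}
$\EE|X_1-\xi(Z_1)|\ge\kappa W-o(1+W)$ for some constant $\kappa>0$.
\end{lem}

Together they give $W=o(1+W)$. As $W$ is finite, we obtain our key estimate.

\begin{thm}\label{key}
If $\zeta\in\HH$ solves~\eqref{fix}, then $\EE\,\w(Z)\to0$ as $(\lambda,k)\to(\lambda_0,0)$ with $\lambda\in\HH$.
\end{thm}

For neighbors $x,y$, let $G^{y|x}$ be the Green function at $y$ of the restriction of $H$ to the component of $\T\setminus\{x\}$ containing $y$. The Schur complement formula also gives
\begin{equation}\label{schur2}
G_x=\tau_x\Big(\sum_{y\sim x}G^{y|x}\Big),\qquad G^{y|x}=\tau_y\Big(\sum_{v\sim y,\ v\ne x}G^{v|y}\Big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{green}]
By Theorem~\ref{key} and~\eqref{hw}, there is $\epsilon>0$ such that $\EE\,h(Z)$ is bounded for $|\lambda-\lambda_0|<2\epsilon$, $|k|<\epsilon$. By Lemma~\ref{site}, so are $\EE(1/\im G_x)$ and $\EE(1/\im G^{y|x})$, for each pair $x\sim y$. Now~\eqref{schur2} shows that $|G_x|\le1/\im G^{y|x}$ for every neighbor $y$ of $x$. There are two distinct neighbors $y,y'$, and $G^{y|x}$, $G^{y'|x}$ are independent. Therefore
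\[
\EE|G_x|^2\le\EE\Big(\frac1{\im G^{y|x}}\Big)\,\EE\Big(\frac1{\im G^{y'|x}}\Big). \qedhere
\]
\end{proof}

\noindent Independence of branches was used earlier to improve moment bounds in~\cite{AW}.

\section{Proofs of Lemma~\ref{upper} and Lemma~\ref{lower}}

For random variables, write $U\approx V$ if $\EE|U-V|=o(1+W)$. We first remove the potential from the edges. With $L_j=P_j-\phi_j^0(\zeta)R_j$, and all polynomials evaluated at $Z_j$,
\[
\frac1{t_j}=\frac{|R_j|^2}{\im Z_j},\qquad X_j=\frac{L_j\overline{R_j}}{\im Z_j},\qquad t_j|X_j|^2=\frac{|L_j|^2}{\im Z_j}.
\]
The coefficients of $L_j$ and $R_j$ are independent of $Z_j$. They are polynomials in $\lambda$ and finitely many $kq(y)$, of degree at most one in each $kq(y)$. So they converge in $L^2$ to those of $L_j^0$ and $R_j^0$ as $(\lambda,k)\to(\lambda_0,0)$.

Replacing $L_j,R_j$ by $L_j^0,R_j^0$ therefore changes each numerator above by a linear combination of $1,Z_j,\overline{Z_j},|Z_j|^2$, whose coefficients are independent of $Z_j$ and tend to zero in $L^1$. The resulting error in each fraction has $L^1$ norm $o(1)\,\EE\,h(Z_j)$, which is $o(1+W)$ by~\eqref{hw}. Finally, $R_j^0$ has real coefficients, and $L_j^0(z)=(z-\zeta)/r_j$ because the matrix of $\phi_j^0$ has determinant one. We conclude that
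\begin{equation}\label{freeze}
\EE\,\frac1{t_j}=O(1+W),\qquad X_j\approx\xi(Z_j)\,\frac{R_j^0(\overline{Z_j})}{r_j},\qquad t_j|X_j|^2\approx\frac{\w(Z_j)}{|r_j|^2}.
\end{equation}
The same bounds show that $X_j$ and $X$ are integrable.

\begin{proof}[Proof of Lemma~\ref{upper}]
By~\eqref{rec}, \eqref{imag} and~\eqref{fix},
\[
t_1X_1+t_2X_2=Z-\zeta,\qquad t_1+t_2\le\im Z .
\]
Also $(Z-\zeta)\overline X=|X|^2\im Z=\w(Z)$. Expanding the square, we get
\[
\sum_{j=1}^2t_j|X_j-X|^2=\sum_{j=1}^2t_j|X_j|^2-2\w(Z)+(t_1+t_2)|X|^2\le\sum_{j=1}^2t_j|X_j|^2-\w(Z).
\]
This is a quantitative form of the convexity of $\w$; compare~\cite[Section 2]{DS}. By~\eqref{freeze} and~\eqref{one}, the right side has expectation
\[
\big(|r_1|^{-2}+|r_2|^{-2}-1\big)W+o(1+W)=o(1+W).
\]
The Cauchy--Schwarz inequality now gives
\[
\big(\EE|X_j-X|\big)^2\le\EE\Big(\frac1{t_j}\Big)\,\EE\big(t_j|X_j-X|^2\big)=O(1+W)\,o(1+W).
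\]
Thus $X_1\approx X\approx X_2$. But $X_1$ and $X_2$ are independent, so the number $c=\EE X_2$ satisfies $\EE|X_1-c|\le\EE|X_1-X_2|$ by Jensen's inequality. Hence $X_1\approx c$ and $X\approx c$. Since $\xi(Z_1)$ has the same law as $X$, we get $\xi(Z_1)\approx c\approx X_1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lower}]
Write $R_1^0(z)=r_1+a(z-\zeta)$. By Lemma~\ref{slope}, $a\ne0$. From~\eqref{freeze},
\[
X_1-\xi(Z_1)\approx\frac a{r_1}\,\frac{(Z_1-\zeta)(\overline{Z_1}-\zeta)}{\im Z_1}.
\]
As $Z_1$ and $\zeta$ lie in $\HH$, we have $|\overline{Z_1}-\zeta|\ge|Z_1-\zeta|$. So the right side has modulus at least $|a/r_1|\,\w(Z_1)$. Take expectations and put $\kappa=|a/r_1|$.
\end{proof}

\section{Additional Results}

This section supplies the two routine steps used above.

\subsection{A Criterion for Absolutely Continuous Spectrum}

Let $g(\lambda)=\int(t-\lambda)^{-1}d\mu(t)$ be the Borel transform of a finite positive measure. We use three classical facts. The measures $\pi^{-1}\im g(\alpha+\ii\beta)\,d\alpha$ converge weakly to $\mu$ as $\beta\searrow0$. The limit $g(\alpha+\ii0)$ exists and is finite for almost every $\alpha$. The absolutely continuous part of $\mu$ has density $\pi^{-1}\im g(\alpha+\ii0)$. The following consequence is standard; see~\cite[Theorem 4.1]{K} and~\cite[Theorem 2.1]{S}.

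\begin{prop}\label{criterion}
Let $I$ be a bounded open interval, and suppose that
\[
\liminf_{\beta\searrow0}\int_I\Big(|g(\alpha+\ii\beta)|^2+\frac1{\im g(\alpha+\ii\beta)}\Big)\,d\alpha<\infty .
\]
Then $\mu$ is absolutely continuous on $I$, with an almost everywhere positive density.
\end{prop}

\begin{proof}
Weak convergence and the Cauchy--Schwarz inequality give $|\int f\,d\mu|\le C\|f\|_{L^2(I)}$ for $f\in C_c(I)$. So $\mu$ has an $L^2$ density on $I$. By Fatou's lemma, $1/\im g(\alpha+\ii0)$ is finite almost everywhere on $I$.
\end{proof}

\subsection{Bounds on the Green Function at an Arbitrary Site}

\begin{lem}\label{site}
Suppose $\EE\,h(Z)$ is bounded on a bounded set of pairs $(\lambda,k)\in\HH\times\R$. Then, for all $x\sim y$, so are $\EE\,h(G_x)$ and $\EE\,h(G^{y|x})$.
\end{lem}

\begin{proof}
Unfold~\eqref{schur2}, moving away from $x$. Stop whenever a principal vertex $u$ is reached from its parent; the Green function there is $\tau_u(Z^u)$. Every path stops after a bounded number of steps, and no sum is empty because all degrees are at least two. Thus $G_x$ and $G^{y|x}$ are built from finitely many copies of $Z$ by finitely many operations of two kinds: adding two variables, and applying some $\tau_v$ to a variable independent of $q(v)$.

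Both operations preserve boundedness of $\EE\,h$. Indeed, $h(z+z')\le2h(z)+2h(z')$, and since $h(-1/z)=h(z)$,
\[
h(\tau_v(z))=h\big(z+\lambda-d_v-kq(v)\big)\le2\big(1+|\lambda-d_v-kq(v)|^2\big)\,h(z). \qedhere
\]
\end{proof}

\section{On the Free Recursion}

Here $k=0$. The first lemma is the only point at which the estimates depend on the form of the edges.

\begin{lem}\label{slope}
If~\eqref{fix} has a solution in $\HH$, then neither $R_1^0$ nor $R_2^0$ is constant.
\end{lem}

\begin{proof}
Let $T=\left(\begin{smallmatrix}0&1\\-1&2-\lambda_0\end{smallmatrix}\right)$. The column $(P_j^0(z),R_j^0(z))$ is the image of $(z-1,1)$ under $T^N$, where $N$ is $m+1$ or $n+1$. By the Cayley--Hamilton theorem, $T^N=bT+b'\,\mathrm{Id}$ for some real $b,b'$. Hence $R_j^0(z)=b(3-\lambda_0-z)+b'$. If $b=0$, then $\det T^N=1$ forces $|r_j|=|b'|=1$, which contradicts~\eqref{one}.
\end{proof}

It remains to identify $\Sigma$. This was not used in the proof of Theorem~\ref{key} or Theorem~\ref{green}.

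\begin{prop}\label{free}
The set $\Sigma$ consists of the real $\lambda_0$ for which~\eqref{fix} has a solution in $\HH$. It is a finite union of open intervals, and its closure is $\sigma_{\rm ac}(\Delta)$.
\end{prop}

\begin{proof}
We saw in Section~\ref{outline} that a solution exists when $\lambda_0\in\Sigma$. Conversely, let $\zeta\in\HH$ be a solution. Theorem~\ref{key} with $k=0$ gives $\w(Z)\to0$, hence $Z\to\zeta$, as $\lambda\to\lambda_0$. So $G_o=\tau_o(Z)$ has a limit in $\HH$, and $\lambda_0\in\Sigma$.

The $R_j^0$ have no zeros in $\HH$, so~\eqref{fix} says that $\zeta$ is a root of
\[
zR_1^0(z)R_2^0(z)-P_1^0(z)R_2^0(z)-P_2^0(z)R_1^0(z).
\]
This polynomial has degree at most three, and its coefficients are real polynomials in $\lambda_0$. By Lemma~\ref{slope}, $\Sigma$ is exactly the set where the coefficient of $z^3$ is nonzero and the discriminant is negative. It is therefore a finite union of open intervals.

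The absolutely continuous part of $\mu_o$ has positive density on $\Sigma$, so $\overline\Sigma\subset\sigma_{\rm ac}(\Delta)$. For almost every $\alpha\notin\Sigma$, the countably many Borel transforms $Z$, $G^{y|x}$, $G_x$ all have finite limits at $\alpha+\ii0$. The limit of $Z$ is real, since otherwise $\alpha$ would lie in $\Sigma$. By the unfolding in the proof of Lemma~\ref{site}, every $G_x(\alpha+\ii0)$ is then real. So the absolutely continuous part of each $\mu_x$ is carried by $\Sigma$, and $\sigma_{\rm ac}(\Delta)\subset\overline\Sigma$.
\end{proof}

\end{document}
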